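\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill$\square$\medskip}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the number of queries in convex integer minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on the grid $\{0,1,\dots,k-1\}^n$ is called convex if it has a convex extension to the cube.
We show that its minimum can be found with $O(4^n n^{13})\log k+C_n$ comparisons of its values at grid points,
where $C_n$ depends only on $n$, and that $(3^{n-1}-1)\log k$ queries are needed even when exact values are reported.
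Hence the optimal coefficient of $\log k$ is $2^{\Theta(n)}$; the previous upper bound for it was $2^{O(n^2\log n)}$.
We also give the bound $(\log 2n)^{O(n)}\log k$, which has no additive term,
and deduce that adversarial bandit convex optimization on the grid has regret $O(\sqrt{T}\log k)$ over $T$ rounds in every fixed dimension.
\end{abstract}

\section{Introduction}

This paper concerns the minimization of a convex function that can be examined only at integer points.
Let $n\ge 2$, $k\ge 3$ and $E_k=\{0,1,\dots,k-1\}$.
Let $X\subseteq E_k^n$ be a known nonempty set with $X=\conv X\cap\ZZ^n$, for instance the whole grid.
A function $f:X\to\RR$ is {\em convex} if $f(y)\le\sum\lambda_i f(x_i)$ whenever a point $y\in X$ is a convex combination $\sum\lambda_i x_i$ of points of $X$.
It is {\em discrete conic} \cite{CGMPVZ} if, for all $x_1,\dots,x_l,y,z\in X$,
$$
f(x_i)\le f(y)\ \ (i=1,\dots,l),\quad z\in y+\cone\{y-x_1,\dots,y-x_l\}
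\quad\Longrightarrow\quad f(z)\ge f(y).
$$
This wider class contains the convex functions and the restrictions of strictly quasiconvex functions.

A {\em comparison} asks whether $f(x)\le f(y)$ for two points of $X$, and an {\em evaluation} asks for the value of $f$ at a point of $X$.
Denote by $q(n,k)$ the least number of comparisons with which a deterministic algorithm finds a minimum point of a discrete conic function,
in the worst case over $X$ and $f$.
Denote by $v(n,k)$ the same quantity for evaluations and convex functions. Clearly $v(n,k)\le 2q(n,k)$.

Neighbouring grid points are no substitute for a gradient.
For example, the convex function $100(2x_1-3x_2)^2+x_1$ on $E_7^2$ equals $3$ at the point $(3,2)$ and is at least $100$ at its eight neighbours,
but its minimum is attained at $(0,0)$.

Stronger oracles are well understood.
If a convex function can be evaluated at real points, then it can be minimized approximately over a convex body
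with a number of evaluations polynomial in $n$ \cite{NemirovskiYudin}, \cite{Protasov}.
If subgradients are available, then $O(n2^n\log k)$ queries suffice for the minimization over $E_k^n$,
and $\Omega(2^n\log k)$ are necessary \cite{BasuOertel}.
The model in which only values at integer points are available arises when the objective is computed by a simulation
whose integer parameters cannot be relaxed \cite{LLPW}.
In \cite{CGMPVZ} the construction of an efficient comparison algorithm for discrete conic functions in fixed dimension $n\ge3$ was left open.
Such an algorithm was found in \cite{VGZC}, and it gives
$$
q(n,k)\le 2^{O(n^2\log n)}\log k.
$$
We know of no better upper bound for $q(n,k)$ or $v(n,k)$.

The known lower bound for $q(n,k)$ has order $3^{n}\log k$ \cite{CGMPVZ}.
These results leave open whether the coefficient of $\log k$ is single exponential in the dimension, as it is for subgradient queries.

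We prove that it is. Theorems~\ref{t_upper} and~\ref{t_lower} give
$$
(3^{n-1}-1)\log k\le v(n,k)\le 2q(n,k)\le O(4^n n^{13})\log k+C_n .
$$
The constant $C_n$ in our proof is very large. For this reason we also prove, in Theorem~\ref{t_uniform}, that
$$
q(n,k)\le(\log 2n)^{O(n)}\log k
$$
for all $n$ and $k$.
We do not determine the exact base of the exponential, which lies between $3$ and $4$,
and we do not know whether $2^{O(n)}\log k$ comparisons suffice without an additive term.
Only queries are counted; no claim is made about running time.

The proof of the first upper bound has three stages.
In Section~\ref{sec_cuts} we treat convex bodies that are so wide that the lattice behaves like a continuum.
In Section~\ref{sec_hollow} we fix the residue class of the minimum point modulo $2$
and consider a polytope whose vertices, and one of whose relative interior points, belong to this class.
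Such a polytope can be thin, and its integer points can lie in a huge number of parallel sections.
We show that a search in at most $2n+1$ sections shrinks all of them at once.
In this way $O(n^{12})\log k+C_n$ comparisons remove all interior points of the class.
In Section~\ref{sec_bounds} we observe that the remaining points lie in at most $2^n$ faces.
This bound holds for the whole polytope at every stage, so the numbers of subproblems do not multiply as the dimension decreases.

Several ingredients are borrowed.
Lemma~\ref{l_cut} is a lattice version of the pyramid construction of Nemirovski and Yudin \cite{NemirovskiYudin} and Protasov \cite{Protasov}.
The count of faces uses the parity argument behind Doignon's theorem \cite{Doignon},
and the residue of an optimal point is also guessed in \cite{DER}.
The proof of Theorem~\ref{t_uniform} follows the branching scheme of Lenstra \cite{Lenstra} in the form given by Dadush \cite{Dadush},
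and relies on the theorem of Reis and Rothvoss \cite{ReisRothvoss}.
It discards points by reflecting small centrally symmetric cells, a device used to count vertices and irreducible points
of integer hulls in \cite{Shevchenko}, \cite{HayesLarman}, \cite{ChirkovZolotykh}.
The simultaneous treatment of all sections in Lemma~\ref{l_step} and the descent through faces appear to be new.

In Section~\ref{sec_bandit} we apply Theorem~\ref{t_uniform} to bandit convex optimization.
An adversary fixes convex functions $f_1,\dots,f_T:X\to[0,1]$ in advance.
In round $t$ a player chooses a point $x_t\in X$, possibly at random, and learns only $f_t(x_t)$. The {\em regret} is
$$
\mathbf{E}\sum_{t=1}^T f_t(x_t)-\min_{z\in X}\sum_{t=1}^T f_t(z).
$$
If the player may choose any point of a convex body, then regret $\sqrt T$ is attainable up to factors polynomial in $n$ and $\log T$
\cite{BDKP}, \cite{BubeckEldan}, \cite{Lattimore}; these strategies use non-integer points.
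Treating the points of $X$ as unrelated arms costs a factor of about $k^{n/2}$ \cite{ACFS}.
Theorem~\ref{t_bandit} gives regret $(\log 2n)^{O(n)}\sqrt T\log k$, with no Lipschitz assumption.

\paragraph{Notation}
We write $\log$ for the binary logarithm. Constants in $O(\cdot)$ are absolute, and $C_n$ stands for various numbers depending only on $n$.
The convex, conic and affine hulls are denoted by $\conv$, $\cone$ and $\aff$.
A {\em lattice subspace} is the affine hull of a set of integer points.
A {\em body} is a compact convex set $P\subseteq\conv X$ of dimension $m\ge1$ such that $\aff P$ is a lattice subspace.
The volume $\vol=\vol_m$ in $\aff P$ is normalized so that a fundamental cell of $\ZZ^n\cap\aff P$ has volume $1$.
A projection onto $m$ coordinates that is injective on $\aff P$ shows that $\vol P\le k^m$.
The {\em covering radius} $\mu(P)$ is the least $s>0$ such that every homothetic copy of $P$ with ratio $s$ in $\aff P$ contains an integer point.
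The {\em width} of a linear functional on $P$ is the difference between its maximum and its minimum on $P$.

\section{Cuts of a wide body\label{sec_cuts}}

Here we restate the problem in terms of orders and show how comparisons cut a body of small covering radius.

A linear order $\prec$ on $X$ is called {\em convex} if no point $y\in X$ lies in the convex hull of the points preceding it.
Let $f$ be discrete conic. Order $X$ by the values of $f$ and break ties lexicographically.
One comparison decides the order of two points, and this order is convex.
Indeed, suppose that $y=\sum\lambda_i x_i$ is a convex combination with all $\lambda_i>0$ and all $x_i\prec y$.
Each $x_j$ lies in $y+\cone\{y-x_i\}_i$, hence $f(x_j)=f(y)$.
Thus all $x_j$ precede $y$ lexicographically, which is impossible.

From now on $\prec$ is an unknown convex order on $X$, and we look for its least element $x^*$. For $a\in X$ put
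$$
L(a)=\conv\{x\in X:\ x\preceq a\}.
$$
These polytopes increase with $a$, all of them contain $x^*$, and $a$ is a vertex of $L(a)$.

We need three classical facts about an $m$-dimensional body $P$ whose centroid is taken as the origin.
First, $-P\subseteq mP$ \cite{Schneider}.
Hence John's theorem \cite{Barvinok}, applied to $P\cap(-P)$, gives a Euclidean norm whose unit ball $B$ satisfies
\begin{equation}
B\subseteq P\subseteq n^2B.
\label{eq:john}
\end{equation}
Second, by the inequalities of Rogers and Shephard \cite{Schneider} and of Milman and Pajor \cite{MilmanPajor},
\begin{equation}
\vol(P-P)\le4^m\vol P,\qquad \vol\bigl(P\cap(-P)\bigr)\ge2^{-m}\vol P.
\label{eq:sym}
\end{equation}
Third, the part $P_+$ of $P$ on one side of a hyperplane through the centroid has volume at least $\frac13\vol P$ \cite{Grunbaum}.
If $x\in P$, $0<\varepsilon<1$ and a halfspace $H$ contains $\varepsilon x$,
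then $P\cap H$ contains $\varepsilon x+(1-\varepsilon)P_+$ for a suitable part $P_+$. Therefore
\begin{equation}
\vol(P\cap H)\ge\tfrac13(1-\varepsilon)^m\vol P.
\label{eq:grun}
\end{equation}

Denote $\gamma=(16n^4)^{-n}$.

\begin{lemma}\label{l_cut}
There is a number $\mu_n>0$, depending only on $n$, with the following property.
If $P$ is a body with $\mu(P)\le\mu_n$, then $O(n^{10})$ comparisons suffice to find a point $a\in P\cap\ZZ^n$
and a body $P'\subseteq P$ of the same dimension such that
$$
L(a)\cap P\subseteq P',\qquad \vol P'\le\tfrac56\vol P,\qquad \vol\bigl(L(a)\cap P\bigr)\ge\gamma\vol P.
$$
\end{lemma}

\begin{proof}
Let $m=\dim P$. We work in $\aff P$, with the origin at the centroid and the Euclidean norm from (\ref{eq:john}). Put
$$
\rho=\frac1{16n^2},\qquad \delta=\frac1{16n^4},\qquad s=\frac{\delta\rho}4,\qquad h=\delta s,\qquad \mu_n=\frac h{4n^2}.
$$
Then $s^2=h\rho/4$ and $h\le\rho/2$.
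Every point of $\aff P$ can be {\em rounded} to an integer point of $\aff P$ at distance at most $h/4$.

Take an orthonormal basis $e_1,\dots,e_m$ and round the points $\pm e_i/(8n)$.
The support function of the convex hull of the rounded points is at least $1/(8n\sqrt m)-h/4\ge\rho$ on unit vectors.
So the $\prec$-greatest rounded point $a$ satisfies
\begin{equation}
\rho B\subseteq L(a),\qquad |a|\le\frac1{4n}.
\label{eq:inv}
\end{equation}
Since $a$ is a vertex of $L(a)$, it follows from (\ref{eq:inv}) that $|a|\ge\rho$.

Now repeat the following step.
Complete $u=a/|a|$ to an orthonormal basis $u,w_1,\dots,w_{m-1}$, round the points $a-hu\pm sw_i$, and compare the resulting {\em test points} with $a$.
If one of them follows $a$, make it the new $a$. Otherwise stop.
The norm of a test point is at most
$$
\sqrt{(|a|-h)^2+s^2}+\frac h4\le|a|-h+\frac{s^2}{\rho}+\frac h4=|a|-\frac h2 .
$$
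Hence the test points lie in $P$, the conditions (\ref{eq:inv}) are preserved, and the process stops after $O(1/(nh))=O(n^9)$ steps.
It uses $O(n^{10})$ comparisons.

Consider the final $a$ and $u$. There is a unit vector $\xi$ such that $\xi\cdot x\le\xi\cdot a$ for all $x\in L(a)\cap\aff P$.
As $0\in L(a)$, we have $\xi\cdot u\ge0$.
As the test points belong to $L(a)$, we have $s|\xi\cdot w_i|\le h+h/4$, and so $|\xi\cdot w_i|\le2\delta$.
Thus $|\xi-u|^2\le2\sum_i(\xi\cdot w_i)^2\le(4n\delta)^2$. For $x\in L(a)\cap P$ this gives
$$
u\cdot x\le\xi\cdot a+|\xi-u|\,|x|\le\frac1{4n}+4n^3\delta=\frac1{2n}.
$$
Put $P'=\{x\in P:\ u\cdot x\le1/(2n)\}$.
By (\ref{eq:grun}) with $x=u$ and $\varepsilon=1/(2n)$, at least one sixth of the volume is cut off.
The last assertion follows from (\ref{eq:john}) and (\ref{eq:inv}).
\end{proof}

By repeating the cuts we find a set $L(a)$ that fills a prescribed fraction of $P$, up to the factor $\gamma$.

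\begin{lemma}\label{l_quantile}
Let $\tau\ge1$, and let $P$ be a body with $\mu(P)\le2^{-\tau}n^{-3n}\mu_n$.
Then $O(n^{10}\tau)$ comparisons suffice to find a point $a\in P\cap\ZZ^n$ and a body $P'$ such that $L(a)\cap P\subseteq P'\subseteq P$ and
$$
\gamma2^{-\tau}\vol P\le\vol\bigl(L(a)\cap P\bigr)\le\vol P'\le2^{-\tau}\vol P.
$$
\end{lemma}

\begin{proof}
Put $P_0=P$. While $\vol P_i>2^{-\tau}\vol P$, apply Lemma~\ref{l_cut} to $P_i$, and denote its output by $a_i$ and $P_{i+1}$.

Let us check that the lemma is applicable. Use the norm (\ref{eq:john}) for $P$.
By John's theorem $P_i$ contains an ellipsoid of volume at least $n^{-n}2^{-\tau}\vol B$.
Its semiaxes are at most $n^2$, so each of them is at least $2^{-\tau}n^{2-3n}$.
Therefore $P_i$ contains a homothetic copy of $P$ with ratio $2^{-\tau}n^{-3n}$, and $\mu(P_i)\le\mu_n$.

There are $O(\tau)$ cuts. Let $P'$ be the last body and let $a$ be the least of the points $a_i$.
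Since $L(a)\subseteq L(a_i)$, induction gives $L(a)\cap P\subseteq P_i$ for all $i$.
If $a=a_j$, then $\vol(L(a)\cap P)\ge\gamma\vol P_j\ge\gamma2^{-\tau}\vol P$.
\end{proof}

\section{Reduction of a polytope to a hollow one\label{sec_hollow}}

In this section we deal with polytopes that may be thin in some lattice directions.

Fix a residue class $\Gamma=x_0+2\ZZ^n$. A {\em $\Gamma$-polytope} is the convex hull of a subset of $X\cap\Gamma$.
We call it {\em hollow} if its relative interior contains no point of $\Gamma$. In particular, a single point of $\Gamma$ is not hollow.

Let $G$ be a $\Gamma$-polytope.
A linear functional on the direction space of $\aff G$ is {\em integral} if it takes integer values on the integer vectors of this space.
Denote by $U(G,W)$ the linear span of the integral functionals whose width on $G$ is at most $W$.

\begin{lemma}\label{l_step}
For every $W\ge1$ there are numbers $\tau\ge1$ and $W'\ge W$, depending only on $n$ and $W$, with the following property.
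Let $G$ be a non-hollow $\Gamma$-polytope of dimension $r$, and suppose that $U(G,W)=U(G,W')=U$, where $\dim U<r$.
Let $\pi$ be the projection of $\aff G$ along the common kernel of the functionals in $U$.
Then $O(n^{11}\tau)$ comparisons suffice to find one of the following:
\begin{itemize}
\item[\rm(a)] a vertex $u$ of $\pi(G)$ such that $x^*\notin G\cap\pi^{-1}(u)$;
\item[\rm(b)] a convex set $G'\subseteq G$ such that $x^*\notin G\setminus G'$ and $\vol_r G'\le2^{-\tau/2}\vol_r G$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d=\dim U$ and $m=r-d\ge1$.
The space $U$ is spanned by $d$ integral functionals of width at most $W$.
The lattice of all integral functionals in $U$ has a basis in the parallelepiped spanned by these $d$ functionals,
so the members of this basis have width at most $nW$.
Extend it to a basis of the lattice of all integral functionals, and place the origin at a point of $\Gamma$ in the relative interior of $G$.
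In these coordinates $\aff G=\RR^r$, the integer points form $\ZZ^r$, the points of $\Gamma$ form $2\ZZ^r$,
and $\pi$ is the projection onto the first $d$ coordinates.
The polytope $\bar G=\pi(G)$ lies in $[-nW,nW]^d$, has vertices in $2\ZZ^d$, and contains $0$ in its interior.
For $K\subseteq\RR^r$ we write $K_u=K\cap\pi^{-1}(u)$. Put $P=G_0$; this body has dimension $m$.

By Steinitz's theorem \cite{Schneider} there are vertices $u_1,\dots,u_l$ of $\bar G$, with $l\le2d$, whose convex hull contains $0$ in its interior.
(For $d=0$ we take $l=0$ and $\vol_0\bar G=1$.) Put
$$
\bar H=\conv\{0,u_1/2,\dots,u_l/2\}.
$$
For given $n$ and $W$ there are only finitely many pairs $(\bar G,\bar H)$.
Hence there is $\lambda=\lambda(n,W)\in(0,1)$ such that $-\frac{\lambda}{1-\lambda}\bar G\subseteq\bar H$.
This has two consequences for any convex set $K$ with $\bar H\subseteq\pi(K)\subseteq\bar G$:
\begin{itemize}
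\item[(i)] for each $z\in\pi^{-1}(\bar G)$ there is $z'\in K$, depending only on $\pi(z)$, such that $\pi(\lambda z+(1-\lambda)z')=0$;
\item[(ii)] every section $K_u$ lies in a translate of $\lambda^{-1}K_0$.
\end{itemize}
Here (ii) is obtained by applying (i) to the points of $K_u$.
Note also that for $u\in\bar G$ the section $G_{u/2}$ contains a translate of $\frac12P$. In particular,
\begin{equation}
\vol_rG\ge2^{-r}\vol_d\bar G\cdot\vol_mP.
\label{eq:volG}
\end{equation}
We fix $\tau$ so that
\begin{equation}
2^{\tau/2}\ge\gamma^{-1}(8/\lambda^2)^n.
\label{eq:tau}
\end{equation}

Next we choose $W'$.
Let $\eta$ be a nonzero integral functional in the last $m$ coordinates, with maximum $\beta$ and width $w$ on $P$.
The concave function $u\mapsto\max_{G_u}\eta$ has a supergradient $\xi$ at the interior point $0$ of $\bar G$.
So the functional $\psi=\eta-\xi\circ\pi$ is at most $\beta$ on $G$.
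For $z\in G$ and the point $z'\in G$ given by (i) we get
$$
\beta-w\le\psi\bigl(\lambda z+(1-\lambda)z'\bigr)\le\lambda\psi(z)+(1-\lambda)\beta.
$$
Thus the width of $\psi$ on $G$ is at most $w/\lambda$.
Rounding the coefficients of $\xi$ to integers increases this width by at most $n^2W$ and produces an integral functional outside $U$.
It follows that $w\ge\lambda(W'-n^2W)$.
By the flatness theorem \cite{Barvinok}, the product of $\mu(P)$ and the least width of a nonzero integral functional on $P$
is bounded in terms of $n$. So we can choose $W'=W'(n,W)$ such that
$$
2\mu(P)\le2^{-2\tau}n^{-3n}\mu_n.
$$

Now we describe the comparisons. Put $R_i=G_{u_i/2}$ for $i=1,\dots,l$.
Since $u_i/2$ is an integer vector, $R_i$ is a body; this is where the residue class is used.
Moreover, $\mu(R_i)\le2\mu(P)$, and $\vol_mR_i\le\lambda^{-m}\vol_mP$ by (ii).
Apply Lemma~\ref{l_quantile} to $P$ with the parameter $\tau$, and let $a$ and $P'$ be its output.
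Apply it to each $R_i$ with the parameter $2\tau$, and let $b_i\in R_i$ be the point found.
Finally, compare each $b_i$ with $a$. All this takes $O(n^{11}\tau)$ comparisons. By (\ref{eq:tau}),
\begin{equation}
\vol_m\bigl(L(b_i)\cap R_i\bigr)\le2^{-2\tau}\lambda^{-m}\vol_mP<2^{-m}\vol_m\bigl(L(a)\cap P\bigr).
\label{eq:small}
\end{equation}

Suppose that $a\prec b_i$ for some $i$. If $x^*$ belonged to $G_{u_i}$, we would have
$$
\tfrac12x^*+\tfrac12\bigl(L(a)\cap P\bigr)\subseteq L(a)\cap R_i\subseteq L(b_i)\cap R_i,
$$
contrary to (\ref{eq:small}). So the vertex $u_i$ satisfies (a).

Suppose now that $b_i\prec a$ for all $i$. Put $H=\conv\{a,b_1,\dots,b_l\}$.
Then $H\subseteq L(a)\cap G$ and $\pi(H)=\bar H$. In particular, $H_0\subseteq L(a)\cap P\subseteq P'$. Consider the convex set
$$
G'=\{z\in G:\ \lambda z+(1-\lambda)z'\in P'\ \mbox{ for some }z'\in H\}.
$$
If $x^*\in G$, then (i) gives $z'\in H$ such that $\lambda x^*+(1-\lambda)z'\in L(a)\cap P\subseteq P'$. Hence $x^*\in G'$.

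It remains to bound the volume. For $u\in\bar G$ and $u'=-\frac{\lambda}{1-\lambda}u$ we have
$$
G'_u\subseteq\frac1\lambda P'-\frac{1-\lambda}{\lambda}H_{u'}.
$$
By (ii) the section $H_{u'}$ lies in a translate of $\lambda^{-1}P'$. So $G'_u$ lies in a translate of $\lambda^{-2}(P'-P')$.
Using (\ref{eq:sym}), (\ref{eq:volG}) and (\ref{eq:tau}), we obtain
$$
\vol_rG'\le\vol_d\bar G\cdot(4/\lambda^2)^m\,2^{-\tau}\vol_mP\le(8/\lambda^2)^n\,2^{-\tau}\vol_rG\le2^{-\tau/2}\vol_rG.
$$
Thus $G'$ satisfies (b).
\end{proof}

In case (b) each halving of the volume costs $O(n^{11})$ comparisons, however large $W$ is.
The next proof shows that case (a) occurs a bounded number of times.

\begin{lemma}\label{l_hollow}
Let $S\subseteq X\cap\Gamma$ have affine dimension $r\ge1$.
With $O(n^{12})\log k+C_n$ comparisons one can delete from $S$ some points different from $x^*$
so that the convex hull of the remaining points is hollow or has dimension less than $r$.
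\end{lemma}

\begin{proof}
Put $W_0=1$, and let $\tau_j$ and $W_{j+1}$ be the numbers that Lemma~\ref{l_step} associates with $W_j$ $(j=0,1,\dots,n)$.
They depend only on $n$.

We repeat the following step while $G=\conv S$ is non-hollow and has dimension $r$.
The spaces $U(G,W_0)\subseteq\dots\subseteq U(G,W_{n+1})$ have dimension at most $n$,
so $U(G,W_j)=U(G,W_{j+1})=U$ for some $j\le n$.
If $\dim U=r$, then $|S|\le(W_j+1)^n$; we keep only the least point of $S$ and stop.
Otherwise we apply Lemma~\ref{l_step} with $W=W_j$.
In case (a) we delete the points of $S$ in $\pi^{-1}(u)$, and in case (b) those outside $G'$.

Let us count the steps of type (a).
For fixed $j$ the space $U(G,W_j)$ can only grow as $G$ shrinks, so it takes at most $n+1$ values.
For fixed $j$ and $U$ the polytope $\pi(G)$ contains at most $(W_j+1)^n$ points of the projected lattice.
Each step of type (a) removes one of these points from $\pi(G)$, because $u$ is a vertex.
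Hence all steps of type (a) together use at most $C_n$ comparisons.

A step of type (b) uses $O(n^{11}\tau_j)$ comparisons and decreases $\log\vol_rG$ by at least $\tau_j/2$.
Before every step we have $1/n!\le\vol_rG\le k^n$.
So the steps of type (b) other than the last one use $O(n^{11})\log(n!\,k^n)$ comparisons in total, and the last one uses at most $C_n$.
\end{proof}

\section{Number of queries in fixed dimension\label{sec_bounds}}

We now apply Lemma~\ref{l_hollow} to the faces of a single polytope, and then prove the lower bound.

\begin{theorem}\label{t_upper}
The least element of a convex order on $X$ can be found with $O(4^nn^{13})\log k+C_n$ comparisons. Consequently,
$$
q(n,k)\le O(4^nn^{13})\log k+C_n.
$$
\end{theorem}

\begin{proof}
Fix one of the $2^n$ residue classes $\Gamma$ and start with $S=X\cap\Gamma$. Let $Q=\conv S$.
Call a face of $Q$ {\em principal} if it is maximal by inclusion among the non-hollow faces; $Q$ itself counts as a face.
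Every point of $Q\cap\Gamma$ lies in the relative interior of some face, and therefore belongs to a principal face.

There are at most $2^n$ principal faces.
Indeed, choose a point of $\Gamma$ in the relative interior of each of them, and suppose that two of the chosen points are congruent modulo $4$.
Their midpoint belongs to $\Gamma$, and it lies in the relative interior of the smallest face containing both principal faces.
This contradicts maximality. It remains to note that $\Gamma$ consists of $2^n$ classes modulo $4$.

In one {\em round} we apply Lemma~\ref{l_hollow} separately to $S\cap G$ for each principal face $G$ of positive dimension.
After that we delete from $S$ every point deleted in one of these applications. Let $Q'$ be the convex hull of the remaining points.

Let $F$ be a non-hollow face of $Q'$, and let $y\in\Gamma$ lie in its relative interior.
The point $y$ belongs to a principal face $G$ of $Q$. Since $F\subseteq Q$ and $G$ is a face of $Q$, we have $F\subseteq G$.
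Thus $F$ lies in the convex hull of the points of $S\cap G$ that survived the round.
If $\dim F=\dim G\ge1$, then $y$ is an interior point of this hull relative to $\aff G$, which Lemma~\ref{l_hollow} excludes.
So each round decreases the largest dimension of a non-hollow face, as long as this dimension is positive.

After at most $n$ rounds every point of $S$ is a principal face, and hence $|S|\le2^n$.
The point $x^*$ is never deleted. It is therefore the least of the at most $4^n$ points that remain in all classes together.
Lemma~\ref{l_hollow} has been used at most $n4^n$ times, which gives the stated bound.
\end{proof}

The next theorem extends the lower bound of order $3^n\log k$ from comparisons \cite{CGMPVZ} to exact values of convex functions.

\begin{theorem}\label{t_lower}
$v(n,k)\ge(3^{n-1}-1)\log k$.
\end{theorem}

\begin{proof}
After a translation we may take $X=\{-1,0,1\}^{n-1}\times E_k$. We call the sets $\{u\}\times E_k$ {\em columns}.
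Arrange the columns by the number of nonzero coordinates of $u$, starting with $u=0$ and breaking ties arbitrarily.
Consider a linear order on $X$ that lists the columns one after another,
and in which every initial segment of a column is an interval.
Modify it by moving the least point $z$ of one column to the first place.

The modified order is convex.
Let $y\ne z$ be a convex combination, with positive weights, of points of $X$ different from $y$.
If all these points lie in the column of $y$, then one of them follows $y$ by the interval condition.
Otherwise at least two of them lie outside this column, and we choose such a point $x\ne z$.
Among the first $n-1$ coordinates, $x$ agrees with $y$ wherever $y$ equals $\pm1$.
So $x$ has more nonzero entries there than $y$, and $y\prec x$.

There is a number $M>1$ with the following property.
If an injective function $f\ge0$ on $X$ induces a convex order, and each of its values is at least $M$ times the preceding one, then $f$ is convex.
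Indeed, it is enough to check convexity on combinations of affinely independent points, since these are the basic solutions of the corresponding linear program.
There are finitely many such combinations, and we take $1/M$ smaller than all their positive weights.

Now we describe an adversary.
Split the numbers $M,M^2,\dots,M^{|X|}$ into consecutive blocks of length $k$, and assign the blocks to the columns in the order fixed above.
In each column the points that have no value yet form an interval, the {\em window}.
Suppose that a point $x$ of a window is queried. The longer of the two parts into which $x$ divides the window becomes the new window.
The points of the other part, taken from the outer end, and then $x$ itself receive the largest unused numbers of the block in decreasing order.
At least $\log(k+1)$ queries are needed to make a window empty.

If a window is not empty, we can complete the assignment in all columns by the same rule,
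and then replace the least value in the column of this window by $0$.
By the two preceding observations the resulting function is convex.
It agrees with all answers, and its only minimum point lies in that column.
Hence a correct algorithm cannot stop while two windows are nonempty.
\end{proof}

The same bound holds when $X$ is the whole grid.
It suffices to put the other points of the grid after those used in the proof,
ordered by their distance from the convex hull of the latter and then lexicographically.
The order stays convex, and the new points receive the subsequent powers of $M$.

\begin{corollary}
As $k\to\infty$, the lower and upper limits of $q(n,k)/\log k$ and of $v(n,k)/\log k$ lie between $\Omega(3^n)$ and $O(4^nn^{13})$.
In particular, they are $2^{\Theta(n)}$.
\end{corollary}

\section{A bound without the additive term\label{sec_uniform}}

For moderate $k$ we use another cut. It is more expensive than the cut of Lemma~\ref{l_cut},
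but it is available as soon as the covering radius is below an absolute constant.

We say that a set $Y\subseteq X$ {\em certifies} a point $z\in X$ if there is $p\in Y$ such that
\begin{equation}
2p-z\in\conv\{y\in Y:\ y\preceq p\}.
\label{eq:cert}
\end{equation}
A set certifies its own points, and a larger set certifies at least the same points.
Since $p$ is a vertex of $L(p)$, it is not the midpoint of two different points of $L(p)$. So (\ref{eq:cert}) implies $z\succeq p$.
In particular, a set that certifies all points of $X$ contains $x^*$.

\begin{lemma}\label{l_coarse}
Let $\Gamma$ be a residue class modulo $2$, and let $P$ be an $m$-dimensional body such that $\aff P$ meets $\Gamma$ and $\mu(P)\le1/64$.
With $2^{O(m)}$ comparisons one can find a set $Y\subseteq P\cap\ZZ^n$ of size $2^{O(m)}$ and a set $P'\subseteq P$,
which is empty or an $m$-dimensional body, such that $Y$ certifies all points of $\Gamma$ in $P\setminus P'$ and
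$$
\vol P'\le\bigl(1-\tfrac13 2^{-m}\bigr)\vol P.
$$
\end{lemma}

\begin{proof}
Place the origin at the centroid of $P$, and let $\Lambda$ be the lattice of differences of integer points of $\aff P$. Put
$$
K=\tfrac18\bigl(P\cap(-P)\bigr),\qquad J=\conv(K\cap\Lambda).
$$
We use two packing estimates. Both follow by taking a maximal separated subset and comparing volumes.
By (\ref{eq:sym}), any subset of $P$ is covered by $2^{O(m)}$ translates of $\frac14K$ centred in this subset.
Any subset of a translate of $J$ is covered by at most $5^m$ translates of $\frac12J$ centred in this subset;
here the volumes are taken in the linear span of $J$.

We construct three sets $D$, $Z$, $N$ of size $2^{O(m)}$.
First, there is $D\subseteq K\cap\Lambda$ with $K\cap\Lambda\subseteq D+\frac12J$.
Then $J\subseteq\conv D+\frac12J$, and a comparison of support functions gives $\frac12J\subseteq\conv D$.

Second, a difference of integer points that lies in $\frac14K$ belongs to $J$.
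So the two estimates, applied in turn, give $Z\subseteq P\cap\Gamma$ with $P\cap\Gamma\subseteq Z+\frac12J$.

Third, cover $\frac14P$ by $2^{O(m)}$ sets $c+\frac14K$ with $c\in\frac14P$.
The points of $\Gamma$ in $\aff P$ form a coset of $2\Lambda$, and $\mu(P)\le1/64$.
Hence each set $c+\frac1{32}P$ contains a point of $\Gamma$, and we put one such point into $N$.
Then $N\subseteq\frac12P$, and for every $w\in N$ there is $w'\in N$ with $w'\in\frac12w+\frac1{16}P$. For this point
\begin{equation}
w'+D\subseteq\tfrac12w+\tfrac3{16}P.
\label{eq:wprime}
\end{equation}

The set $N+D$ consists of integer points of $P$.
Find $w\in N$ for which the greatest point $a$ of $w+D$ is as small as possible.
For each $z_0\in Z$ compare $a$ with the integer point $p(z_0)=\frac12(z_0+w)\in P$.
Let $Y$ consist of $w+D$ and the points $p(z_0)$, and put
$$
Z'=\{z_0\in Z:\ p(z_0)\prec a\},\qquad P'=P\cap(\conv Z'+K).
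$$
A point $z\in\Gamma\cap(P\setminus P')$ lies in $z_0+\frac12J$ for some $z_0\in Z\setminus Z'$. Then $p(z_0)\succeq a$ and
$$
2p(z_0)-z=w+(z_0-z)\in\conv(w+D).
$$
Thus $Y$ certifies $z$.

Suppose that $\frac12P\subseteq P'$. Then $\frac12P\subseteq\conv Z'+\frac18P$, and so $\frac38P\subseteq\conv Z'$.
Therefore the convex hull of the points $p(z_0)$, $z_0\in Z'$, contains $\frac12w+\frac3{16}P$.
By (\ref{eq:wprime}) and the convexity of the order, all points of $w'+D$ precede $a$. This contradicts the choice of $w$.
Hence some halfspace contains a point of $\frac12P$ and misses $P'$. It remains to apply (\ref{eq:grun}) with $\varepsilon=\frac12$.
\end{proof}

Bodies of larger covering radius are sliced with the help of the following result.

\begin{theorem}[Reis, Rothvoss \cite{ReisRothvoss}]\label{t_RR}
For every full-dimensional compact convex set $P\subset\RR^m$ there are $d\in\{1,\dots,m\}$ and a linear map $\pi:\RR^m\to\RR^d$
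with $\pi(\ZZ^m)=\ZZ^d$ such that
$$
\mu(P)\,\bigl(\vol_d\pi(P)\bigr)^{1/d}=O(\log^32m).
$$
\end{theorem}

\begin{theorem}\label{t_uniform}
For any convex order on $X$, a set $Y\subseteq X$ of size at most $(\log2n)^{O(n)}\log k$ that certifies all points of $X$
can be found with $(\log2n)^{O(n)}\log k$ comparisons. Consequently,
$$
q(n,k)\le(\log2n)^{O(n)}\log k.
$$
\end{theorem}

\begin{proof}
Fix a residue class $\Gamma$ modulo $2$, and put $A=C\log^32n$, where $C$ is a large absolute constant.
We prove by induction on $m$ that a set $S\subseteq X\cap\Gamma$ of affine dimension at most $m$ can be certified at cost $A^m\log k$.
The cost is the number of comparisons plus the size of the certifying set. For $m=0$ we take $Y=S$.

Let $S$ have dimension $m\ge1$. Start with $P=\conv S$.
While $P$ is nonempty and $\mu(P)\le1/64$, apply Lemma~\ref{l_coarse} and replace $P$ by $P'$.
Before each cut we have $1\le\vol P\le k^m$, since the lattice translates of $P$ cover $\aff P$.
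So all the cuts together cost at most $c^m\log k$, where $c$ is an absolute constant.

Suppose that the final $P$ is nonempty, so that $\mu=\mu(P)>1/64$.
Identify the integer points of $\aff P$ with $\ZZ^m$, and take $d$ and $\pi$ from Theorem~\ref{t_RR}.
The set $\pi(P)$ lies in a translate $R$ of $64\mu\,\pi(P)$.
Since $R+\ZZ^d=\RR^d$, the set $R$ contains a measurable fundamental domain $F$ of $\ZZ^d$.
The sets $x+F$ with $x\in R\cap\ZZ^d$ are disjoint and lie in $2R$. Hence
$$
|\pi(P)\cap\ZZ^d|\le2^d\vol_dR\le(A/2)^d
$$
if $C$ is large enough.
Thus the points of $S\cap P$ lie in at most $(A/2)^d$ affine subspaces of dimension $m-d$.
By the induction hypothesis, and for $A\ge2c$, the total cost is at most
$$
\bigl(c^m+(A/2)^dA^{m-d}\bigr)\log k\le A^m\log k.
$$

Let $Y$ be the union of the sets obtained for the $2^n$ residue classes. Its least point is $x^*$.
\end{proof}

\section{Bounds for the regret of convex bandits on a grid\label{sec_bandit}}

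A small certifying set shows a player where to explore.
We combine this observation with the information-theoretic analysis of Russo and Van Roy \cite{RussoVanRoy}
and the minimax argument of Bubeck, Dekel, Koren and Peres \cite{BDKP}.
The set $Y$ takes the place of the exploratory distribution of \cite{BubeckEldan}.
Denote by $M=(\log2n)^{O(n)}\log k$ the bound for $|Y|$ in Theorem~\ref{t_uniform}.

\begin{lemma}\label{l_explore}
For every convex function $g$ on $X$ there is a set $Y\subseteq X$ with $|Y|\le M$ and the following property.
For every convex function $h$ on $X$ and every $z\in X$ there is $y\in Y$ such that
$$
g(y)-h(z)\le3\,|g(y)-h(y)|.
$$
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t_uniform} to the convex order induced by $g$. Given $h$ and $z$, take $p$ as in (\ref{eq:cert}).
Let $\Delta$ be the maximum of $|g-h|$ over the points of $Y$ that do not follow $p$, and let it be attained at $y$.
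At all these points $h\le g(p)+\Delta$. So (\ref{eq:cert}) and the convexity of $h$ give
$$
g(p)-\Delta\le h(p)\le\tfrac12h(z)+\tfrac12\bigl(g(p)+\Delta\bigr).
$$
Therefore $g(y)-h(z)\le g(p)-h(z)\le3\Delta$.
\end{proof}

\begin{theorem}\label{t_bandit}
For every $T$ there is a randomized strategy whose regret against any convex functions $f_1,\dots,f_T:X\to[0,1]$ is at most
$$
3\sqrt{\tfrac12MT\ln|X|}\le(\log2n)^{O(n)}\sqrt T\log k.
$$
\end{theorem}

\begin{proof}
The player replaces each observed value $f_t(x_t)$ by a random bit with this expectation and uses only the bits.
There are finitely many deterministic strategies based on the bits, and the regret is bounded.
By the minimax theorem it is therefore enough to prove the following statement.
If $(f_1,\dots,f_T,z^*)$, where $z^*\in X$, is drawn from a known distribution with finite support,
then some strategy makes $\mathbf{E}\sum_t(f_t(x_t)-f_t(z^*))$ at most the stated bound.

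Consider round $t$, and condition on the points and bits of the earlier rounds.
Let $\nu_z$ be the probability that $z^*=z$; the sums below run over the points with $\nu_z>0$.
Let $h_z$ be the expectation of $f_t$ given $z^*=z$, and put $g=\sum_z\nu_zh_z$. These functions are convex.
Lemma~\ref{l_explore} gives a set $Y$ and points $y(z)\in Y$ such that
$$
g(y(z))-h_z(z)\le3\Delta_z,\qquad\mbox{where}\quad\Delta_z=|g(y(z))-h_z(y(z))|.
$$
The player chooses $y\in Y$ with probability $\sigma_y=\sum_{z:\,y(z)=y}\nu_z$.

Let $I_t$ be the mutual information, in natural units, between $z^*$ and the point and bit of this round.
Given the point $y$, the bit has expectation $g(y)$; given also $z^*=z$, it has expectation $h_z(y)$. By Pinsker's inequality,
$$
I_t\ge2\sum_z\nu_z\sum_y\sigma_y\bigl(h_z(y)-g(y)\bigr)^2\ge2\sum_z\nu_z\sigma_{y(z)}\Delta_z^2.
$$
Since $\sum_z\nu_z/\sigma_{y(z)}\le|Y|\le M$, the Cauchy--Schwarz inequality bounds the conditional expectation of $f_t(x_t)-f_t(z^*)$ by
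$$
\sum_z\nu_z\bigl(g(y(z))-h_z(z)\bigr)\le3\sum_z\nu_z\Delta_z\le3\sqrt{\tfrac12MI_t}.
$$
By the chain rule for mutual information, $\sum_t\mathbf{E}I_t\le\ln|X|$.
Summing over $t$ and using the Cauchy--Schwarz inequality once more, we get the first bound.
The second follows from $|X|\le k^n$.
\end{proof}

An exponential dependence on $n$ cannot be avoided.
Every function on $\{0,1\}^n$ is convex, so for this set and $T\ge2^n$ every strategy has worst-case regret $\Omega(\sqrt{2^nT})$ \cite{ACFS}.

\begin{corollary}
For any fixed $n\ge2$, the minimax regret of bandit convex optimization on $E_k^n$ is at most $C_n\sqrt T\log k$.
\end{corollary}

\end{document}
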